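\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
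\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Singular moduli and undecidability]{Undecidability of complex function fields with a predicate for singular moduli of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11U05; Secondary 11G15, 12L05}
\keywords{Undecidability, function field, singular modulus, Kuga--Satake variety, Hilbert symbol}

\begin{abstract}
Let $K$ be the function field of a curve over an algebraically closed field of characteristic $0$, for instance $\C(t)$. We prove that $K$ interprets arithmetic, and hence has an undecidable theory, once one predicate on the constants is added to the language of rings. First, the predicate may be the set of singular moduli of odd degree; adding this set to the field $\C$ alone gives a stable structure. Second, the predicate may be the relation $E\times E\simeq E'\times E'$ between elliptic curves; the corresponding relation for isogeny is definable in the pure field $K$. We do not settle whether the pure field $K$ is undecidable.
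\end{abstract}

\maketitle

\section{Introduction}

Denef~\cite{denef} proved that Hilbert's Tenth Problem has a negative answer over $\R(t)$, and Kim and Roush~\cite{kimroush} did the same for $\C(t_1,t_2)$. For $\C(t)$ even the following weaker problem has long been open.

\begin{question}
\label{ques:main}
Is the first-order theory of the field $\C(t)$ undecidable?
\end{question}

One approach goes through the arithmetic of complex multiplication.

\begin{definition}
For $j$ in an algebraically closed field of characteristic $0$, let $E_j$ be the elliptic curve with invariant $j$. Call $j$ a {\em singular modulus} if $E_j$ has complex multiplication (CM). In this case $j$ is algebraic, and its {\em degree} is $[\Q(j):\Q]$.
\end{definition}

The set of singular moduli is definable in $\C(t)$. Pheidas described a strategy, which he attributed to an anonymous reviewer, for answering Question~\ref{ques:main} by showing that the field $\C$ with a predicate for this set is undecidable. Scanlon~\cite{scanlon} showed that this structure is in fact stable and decidable. More recently, Dembner and Franklin~\cite{df}, and independently Conant, Freitag and Terry (see~\cite{cfty}), proved that $\C(t)$ has the strict order property. Question~\ref{ques:main} is recorded as open in~\cite{df}.

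In this paper we show that one further piece of information about a singular modulus, the parity of its degree, is enough to produce undecidability. Throughout, definitions and interpretations may use parameters. We first observe that over the constant field alone no information of this kind yields arithmetic.

\begin{proposition}
\label{prop:stable}
If $\calT$ is any set of singular moduli, then $(\C,+,\cdot,\calT)$ is stable. In particular, it does not interpret $(\N,+,\cdot)$.
\end{proposition}

\begin{proof}
The field $\C$ does not have the finite cover property, and the countable set $\calT$ is small in the sense of Casanovas and Ziegler. By \cite[Theorem~A]{cz}, it suffices to show that the structure induced on $\calT$ by the Zariski closed sets is stable.

By Pila's theorem~\cite{pila}, a closed subset of $\C^n$ contains the same tuples of singular moduli as some finite union of special subvarieties. Up to a permutation of coordinates, a special subvariety is a product of points and of irreducible curves on which no coordinate is constant. On such a curve, fixing any one coordinate leaves a bounded number of points. A structure all of whose basic relations have this last property is mutually algebraic, hence weakly minimal and stable~\cite{laskowski}. The induced structure is a reduct of such a structure.
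\end{proof}

Our main results are the following.

\begin{theorem}
\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $0$, and let $K$ be the function field of a curve over $k$. Let $R$ be either of the following sets:
\begin{enumerate}
\item the set of singular moduli of odd degree in $k$;
\item the set of $(j,j')\in k^2$ such that $E_j\times E_j$ and $E_{j'}\times E_{j'}$ are isomorphic as unpolarized abelian surfaces.
\end{enumerate}
Then $(K,+,\cdot,R)$ interprets $(\N,+,\cdot)$, and its first-order theory is undecidable.
\end{theorem}

\begin{corollary}
If either set in Theorem~\ref{thm:main} is definable in the field $\C(t)$, then the theory of $\C(t)$ is undecidable.
\end{corollary}

These results fall short of answering Question~\ref{ques:main}, because we do not know whether either set is definable.

Sections~\ref{S:MW} and~\ref{S:KS} take place in the pure field $K$. In Section~\ref{S:MW} we define the rank of $\Hom(A,B)$ for abelian varieties $A$ and $B$ varying in algebraic families. In Section~\ref{S:KS} we use these ranks to express the vanishing of Hilbert symbols over $\Q$. The predicate $R$ enters only in Section~\ref{S:genus}, where it singles out a set of prime numbers.

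\section{Using Mordell--Weil Groups}
\label{S:MW}

The idea of reading groups of homomorphisms off the points of an elliptic curve over a function field is standard; see \cite{denef}, \cite{duret} and \cite{scanlon}. We need a version for abelian varieties of any dimension.

\subsection{Notation}
\begin{itemize}
\item $k$ and $K$ are as in Theorem~\ref{thm:main}, and $X$ is the smooth projective curve with $K=k(X)$.
\item $\Qbar$ is the algebraic closure of $\Q$ in $\C$. We fix an embedding of $\Qbar$ in $k$.
\item Varieties are quasi-projective and may be reducible. Abelian schemes are projective and have positive relative dimension.
\item $\Jac$ and $\Alb$ denote the Jacobian and the Albanese variety.
\end{itemize}

Any finite collection of varieties and maps over $k$ is defined over an algebraically closed subfield that embeds in $\C$ over $\Qbar$. Homomorphisms of abelian varieties are unchanged by an extension of algebraically closed fields. We may therefore check statements about such homomorphisms over $\C$.

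\subsection{Preliminary results}

The field $k$ is definable in $K$ (cf.~\cite{duret}). Indeed, if the elliptic curve $y^2=x^3+ux+v$ over $k$ is not isogenous to a factor of $\Jac X$, then $k$ is the set of $x$-coordinates of its affine $K$-points. So we may quantify over the $k$-points of any fixed $k$-variety.

\begin{lemma}
\label{le:curves}
Let $S$ be a $k$-variety and let $\calB\to S$ be an abelian scheme. Let $\calC\to S$ be a smooth projective family of connected curves, with a morphism $\calC\to X$ that is nonconstant on every fiber. Then for each $r$ the set
\[
\{\,s\in S(k):\rank\Hom(\Jac\calC_s,\calB_s)=r\,\}
\]
is definable in $K$.
\end{lemma}

\begin{proof}
By noetherian induction, we may assume that $S$ is affine and integral, and we may replace $S$ by a dense open subset. Write the function field of $\calC$ as $k(S\times X)[y]/(G)$ with $G$ monic. The coefficients of $G$ are quotients of elements of $k[S]\otimes_k K$. After shrinking $S$, for every $s\in S(k)$ the polynomial $G$ specializes to an irreducible $G_s\in K[y]$ with $k(\calC_s)\simeq K[y]/(G_s)$. The map $s\mapsto G_s$ is definable. Hence the fields $k(\calC_s)$ and the groups $M_s:=\calB_s(k(\calC_s))$ are interpretable in $K$, uniformly in $s$.

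We have
\[
M_s\simeq\calB_s(k)\oplus\Hom(\Jac\calC_s,\calB_s).
\]
The first summand is divisible, and the second is free of finite rank. So that rank is $r$ if and only if $M_s/2M_s$ has $2^r$ elements.
\end{proof}

\begin{lemma}
\label{le:lefschetz}
Let $W\subseteq\PP^N$ be a smooth connected projective $k$-variety of dimension at least $2$, and let $B$ be an abelian variety over $k$. Then
\[
\min_C\,\rank\Hom(\Jac C,B)=\rank\Hom(\Alb W,B),
\]
where $C$ ranges over the curves that are transverse linear sections of $W$ defined over $k$.
\end{lemma}

\begin{proof}
By the Lefschetz hyperplane theorem, each $C$ is connected and $\Jac C\to\Alb W$ is surjective. This gives the inequality $\ge$.

Choose a smooth linear surface section $\Sigma$ of $W$, taking $\Sigma=W$ if $\dim W=2$. Then $\Alb\Sigma$ is isogenous to $\Alb W$. Choose a Lefschetz pencil $(C_u)$ of hyperplane sections of $\Sigma$, with geometric generic member $C_{\bar\eta}$. We claim that every homomorphism $\phi\colon\Jac C_{\bar\eta}\to B$ has a nonzero multiple factoring through $\Alb\Sigma$.

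To check this we work over $\C$; see \cite[Chapter~3]{voisin} for the facts on pencils. The map $\phi$ spreads out over a finite cover of an open subset of $\PP^1$. So the image of $\phi^*\colon H^1(B,\Q)\to H^1(C_u,\Q)$ is fixed pointwise by a subgroup of finite index in the monodromy group. The monodromy group is generated by transvections $x\mapsto x\pm\langle x,\delta\rangle\delta$, and a vector fixed by a positive power of a transvection is fixed by the transvection. Thus the image of $\phi^*$ lies in the space of invariants, which is the Hodge substructure $H^1(\Sigma,\Q)$. This proves the claim.

Finally we use the following specialization theorem \cite[Corollary~1.5]{noot}. For an abelian scheme over a smooth geometrically connected variety over a finitely generated field of characteristic $0$, some closed fiber has the same geometric endomorphism algebra as the generic fiber. Apply this to $\Jac C_u\times B$. We obtain $u\in\PP^1(k)$ such that $C_u$ is smooth and $\Hom(\Jac C_u,B)$ has the same rank as $\Hom(\Jac C_{\bar\eta},B)$.
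\end{proof}

\subsection{Ranks of groups of homomorphisms}

\begin{proposition}
\label{prop:ranks}
Let $\calA\to S$ and $\calB\to S'$ be abelian schemes over $k$-varieties. Then for each $r$ the set
\[
\{\,(s,s')\in S(k)\times S'(k):\rank\Hom(\calA_s,\calB_{s'})=r\,\}
\]
is definable in $K$.
\end{proposition}

\begin{proof}
We may assume that $\calA$ has constant relative dimension and that $X\times\calA$ is embedded in $\PP^N\times S$. The transverse linear curve sections $C$ of the varieties $X\times\calA_s$ form a smooth projective family over a $k$-variety. Each $C$ meets every divisor $\{x\}\times\calA_s$, so it maps onto $X$. Since $\Alb(X\times\calA_s)=\Jac X\times\calA_s$, Lemma~\ref{le:lefschetz} gives
\[
\rank\Hom(\calA_s,\calB_{s'})=\min_C\,\rank\Hom(\Jac C,\calB_{s'})-\rank\Hom(\Jac X,\calB_{s'}).
\]
The ranks on the right are bounded, and they are definable by Lemma~\ref{le:curves}.
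\end{proof}

Let $\calD$ be the set of positive squarefree integers. Say that a singular modulus $j$ {\em represents} $d\in\calD$ if $\End(E_j)\otimes\Q\simeq\Q(\sqrt{-d})$. Apply Proposition~\ref{prop:ranks} to the family of all Weierstrass curves. An element $j$ is a singular modulus if and only if $\End E_j$ has rank $2$. Two singular moduli $j,j'$ represent the same integer if and only if $\Hom(E_j,E_{j'})\ne0$. In this way we regard $\calD$ as a set interpreted in $K$.

\section{Using Kuga--Satake Varieties}
\label{S:KS}

Elliptic curves with different CM fields admit no nonzero homomorphisms to one another. We relate them by asking that they be factors of a common Kuga--Satake variety. The occurrence of CM factors in Kuga--Satake varieties was studied by van Geemen~\cite{vangeemen}, and Lemma~\ref{le:factor} is a computation of the same kind.

\subsection{Notation and known results}
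\label{SS:KSnotation}
General references are \cite[Chapters~3 and~4]{huybrechts} and \cite[\S8]{shimura}.
\begin{itemize}
\item Number fields are subfields of $\Qbar$, and $\Gamma=\Gal(\Qbar/\Q)$.
\item For a simple abelian variety $Z$, write $Z\mid A$ if $\Hom(Z,A)\ne0$.
\item A simple complex abelian variety $Z$ with CM is determined up to isogeny by the $\Gamma$-set $\Omega$ of embeddings of $\End(Z)\otimes\Q$ in $\Qbar$, together with the CM type $\Psi\subset\Omega$. The $\Gamma$-translates of $\Psi$ separate the points of $\Omega$. The {\em reflex field} $F(Z)$ is the fixed field of the stabilizer of $\Psi$.
\item If $j$ represents $d$, then $F(E_j)=\Q(\sqrt{-d})$.
\item A quartic CM field is {\em primitive} if it has no imaginary quadratic subfield. The reflex fields of the simple abelian surfaces with CM are exactly the primitive quartic CM fields \cite[\S8.4]{shimura}.
\item $V$ is a fixed quadratic space over $\Q$ of signature $(2,9)$.
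\item The letter $h$ denotes a Hodge structure of K3 type on $V$. It is given by a line $V^{2,0}=\C\omega$ with $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$.
\item $T=T_h$ is the smallest subspace of $V$ whose complexification contains $\omega$. It is an irreducible Hodge structure. Its endomorphism algebra $F_h$ is a field, which we embed in $\C$ by its action on $\omega$. Put $m_h=\dim_{F_h}T$, so that
\begin{equation}
\label{eq:bound}
m_h\,[F_h:\Q]\le 11.
\end{equation}
\item $\fg\subseteq\mathfrak{so}(T)$ is the Lie algebra of the Hodge group of $h$. By Zarhin's theorem~\cite{zarhin}, either $F_h$ is totally real and $\fg$ is semisimple, or $F_h$ is a CM field and $\fg$ is the full unitary Lie algebra of $T$ over $F_h$.
\item $A_h$ is the Kuga--Satake variety of $h$, defined up to isogeny \cite{deligneK3}. The space $H^1(A_h,\Q)$ is the even Clifford algebra of $V$. The Lie algebra of its Hodge group is $\fg$, acting by left multiplication through $\mathfrak{so}(V)=\mathfrak{spin}(V)$.
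\item $S$ is the image of a Shimura variety for $\operatorname{GSpin}(V)$ under the Kuga--Satake map to a fine moduli space of polarized abelian varieties, and $\calK\to S$ is the universal abelian scheme. These are defined over $\Qbar$; see \cite{deligneShimura} and \cite{deligneK3}. Up to isogeny, the fibers over $S(\C)$ are exactly the $A_h$. A fiber with CM lies over a point of $S(\Qbar)$.
\item For $a,b\in\Q^*$, we write $(a,b)=1$ if the Hilbert symbol $(a,b)_v$ is $1$ at every place $v$ of $\Q$. For nonsquare $a$, this means that $b$ is a norm from $\Q(\sqrt a)$.
\end{itemize}

\subsection{Factors with complex multiplication}

Suppose that $F=F_h$ is a CM field, and put $m=m_h$. Decompose $T\otimes\Qbar$ into eigenspaces $T_\sigma$ indexed by the embeddings $\sigma\colon F\to\Qbar$. Each $T_\sigma$ has dimension $m$ and is dual to $T_{\bar\sigma}$. Let $\tr_\sigma$ be the character of $\fg\otimes\Qbar$ given by the trace on $T_\sigma$, so that $\tr_{\bar\sigma}=-\tr_\sigma$.

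Fix a CM type $\Phi_0$ of $F$. Then $\fg\otimes\Qbar=\prod_{\sigma\in\Phi_0}\mathfrak{gl}(T_\sigma)$, and $\bigoplus_{\sigma\in\Phi_0}T_\sigma$ is a maximal isotropic subspace of $T\otimes\Qbar$. The module $H^1(A_h,\Qbar)$ is a sum of copies of the full spin representation of $\mathfrak{so}(T)$, which is the exterior algebra of this subspace twisted by minus half the trace. So the irreducible constituents of $H^1(A_h,\Qbar)$ are exactly the representations
\begin{equation}
\label{eq:spin}
\bigotimes_{\sigma\in\Phi_0}\Bigl({\textstyle\bigwedge^{i_\sigma}}T_\sigma\otimes\bigl(-\tfrac12\tr_\sigma\bigr)\Bigr),
\qquad 0\le i_\sigma\le m.
\end{equation}

\begin{lemma}
\label{le:factor}
Let $Z$ be a simple complex abelian variety with CM. Then for every $h$,
\[
Z\mid A_h\quad\iff\quad F(Z)\subseteq F_h.
\]
\end{lemma}

\begin{proof}
Let $\mu\in\fg\otimes\C$ be the element acting on $V^{p,q}$ as $(p-q)/2$. It acts as $1/2$ on $H^{1,0}(A_h)$ and as $-1/2$ on $H^{0,1}(A_h)$. The simple CM factors of $A_h$ correspond to the $\Gamma$-orbits of one-dimensional constituents of $H^1(A_h,\Qbar)$. The CM type of such a factor consists of the characters in the orbit that take the value $1/2$ at $\mu$.

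If $F_h$ is totally real, then $\fg$ has no nonzero character, so $A_h$ has no CM factor. Since $F(Z)$ is a CM field, both sides of the equivalence fail.

Suppose that $F=F_h$ is a CM field. The constituent~\eqref{eq:spin} has dimension $1$ if and only if each $i_\sigma$ is $0$ or $m$. So the one-dimensional constituents are the distinct characters
\[
\chi_\Phi=\frac12\sum_{\sigma\in\Phi}\tr_\sigma,
\]
where $\Phi$ ranges over all CM types of $F$. We have $\tau\chi_\Phi=\chi_{\tau\Phi}$ for $\tau\in\Gamma$. Let $\iota$ be the inclusion of $F$ in $\Qbar$. Then $\tr_\iota(\mu)=1$, and $\tr_\sigma(\mu)=0$ for $\sigma\ne\iota,\bar\iota$. Hence $\chi_\Phi(\mu)=1/2$ if and only if $\iota\in\Phi$.

Thus the simple CM factors of $A_h$ are given by the pairs $(\Omega,\Psi)$ in which $\Omega$ is a $\Gamma$-orbit of CM types of $F$ and $\Psi=\{\Phi\in\Omega:\iota\in\Phi\}$. Each such $\Psi$ is stable under $\Gal(\Qbar/F)$, so its reflex field lies in $F$.

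Conversely, let $Z$ be given by $(\Omega,\Psi)$, and suppose that $F(Z)\subseteq F$. Then $\tau\Psi$ depends only on $\tau|_F$. So for $\psi\in\Omega$ the set
\[
\Phi_\psi=\{\,\tau|_F:\tau\in\Gamma,\ \psi\in\tau\Psi\,\}
\]
is a CM type of $F$, and $\iota\in\Phi_\psi$ if and only if $\psi\in\Psi$. The map $\psi\mapsto\Phi_\psi$ is $\Gamma$-equivariant. It is injective because the translates of $\Psi$ separate points. It therefore identifies $(\Omega,\Psi)$ with one of the pairs above.
\end{proof}

\begin{lemma}
\label{le:noQM}
Suppose that $F_h$ contains a quartic CM field. Let $Z$ be a simple abelian surface with $\rank\End Z=4$ and $Z\mid A_h$. Then $Z$ has CM.
\end{lemma}

\begin{proof}
The semisimple $\fg$-module $H^1(Z,\Qbar)$ has dimension $4$, and its commutant has dimension $4$. So it is either a sum of four characters, in which case $Z$ has CM, or of the form $\rho\oplus\rho$ with $\rho$ irreducible of dimension $2$. In the second case $\rho$ is self-dual, because $Z$ has a polarization.

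By~\eqref{eq:bound}, either $m_h=1$, or $m_h=2$ and $[F_h:\Q]=4$. If $m_h=1$, all the constituents~\eqref{eq:spin} have dimension $1$. Otherwise $\Phi_0$ has two elements, and a constituent of dimension $2$ has $i_\sigma\in\{0,2\}$ for one of them. The identity matrix in $\mathfrak{gl}(T_\sigma)$ acts on this constituent as the scalar $i_\sigma-1\ne0$, so the constituent is not self-dual. Hence the second case does not occur.
\end{proof}

\begin{lemma}
\label{le:realize}
If $D$ is a CM field of degree $8$, then $D=F_h$ for some $h$ such that $A_h$ has CM.
\end{lemma}

\begin{proof}
Choose $\delta$ in the maximal real subfield of $D$ that is positive under the inclusion in $\R$ and negative under the other three real embeddings. The form $\Tr_{D/\Q}(\delta x\bar y)$ on $D$ has signature $(2,6)$. This quadratic space embeds in $V$ over $\R$. It embeds in $V$ over each $\Q_p$ because the codimension is $3$. By the Hasse--Minkowski theorem it embeds in $V$.

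Let $V^{2,0}$ be the line in $D\otimes\C$ on which $D$ acts through its inclusion in $\C$. This defines an $h$ for which $D\subset V$ is a Hodge substructure, with $D$ acting on it by Hodge endomorphisms. The rational classes of type $(1,1)$ in $D$ form a proper $D$-subspace, which must be $0$. So $T_h=D$. The field $F_h$ contains $D$ and has degree at most $8$, so it equals $D$. Since $m_h=1$, the algebra $\fg$ is abelian, and $A_h$ has CM.
\end{proof}

\subsection{Hilbert symbols}

The next lemma is a form of the classical criterion for embedding a biquadratic field in a dihedral field of degree $8$.

\begin{lemma}
\label{le:dihedral}
Let $a,b\in\calD$ be distinct and greater than $1$. Then $(a,b)=1$ if and only if some CM field of degree $8$ contains primitive quartic CM fields $F_1$ and $F_2$ with $\sqrt a\in F_1$ and $\sqrt b\in F_2$.
\end{lemma}

\begin{proof}
A quartic CM field containing $\sqrt a$ has the form $\Q(\sqrt a,\sqrt{-\alpha})$ with $\alpha\in\Q(\sqrt a)$ totally positive. It fails to be primitive exactly when $\alpha$ is a rational multiple of a square. This holds if and only if the norm $N\alpha$ is a rational square. One direction is clear, and if $N\alpha=c^2$ with $c>0$, then $\alpha(\Tr\alpha+2c)=(\alpha+c)^2$.

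Suppose that $(a,b)=1$. Choose $\alpha\in\Q(\sqrt a)$ of norm $b$, with conjugate $\alpha'$. After a change of sign, $\alpha$ is totally positive. Put
\[
\beta=\alpha+\alpha'+2\sqrt b=\alpha\bigl(1+\sqrt b/\alpha\bigr)^2.
\]
Since $\alpha\ne\alpha'$, the element $\beta\in\Q(\sqrt b)$ is totally positive. Its norm $(\alpha-\alpha')^2$ is $a$ times a nonzero rational square. So $F_1=\Q(\sqrt a,\sqrt{-\alpha})$ and $F_2=\Q(\sqrt b,\sqrt{-\beta})$ are primitive. Both lie in the CM field $\Q(\sqrt a,\sqrt b,\sqrt{-\alpha})$ of degree $8$.

Conversely, suppose that primitive fields $\Q(\sqrt a,\sqrt{-\alpha})$ and $\Q(\sqrt b,\sqrt{-\beta})$ lie in a CM field of degree $8$. Its maximal real subfield is $\Q(\sqrt a,\sqrt b)$, and $\alpha\beta$ is a square in this subfield. Taking the norm to $\Q(\sqrt b)$ shows that $N\alpha$ is a square in $\Q(\sqrt b)$. It is not a rational square, so it is $b$ times a rational square. Hence $(a,b)=1$.
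\end{proof}

\begin{proposition}
\label{prop:hilbert}
There is a relation $H\subseteq\calD^4$, definable in the field $K$, with the following property. Let $d_1,\dots,d_4\in\calD$, and suppose that the squarefree parts $a$ of $d_1d_2$ and $b$ of $d_3d_4$ are distinct and greater than $1$. Then
\[
H(d_1,d_2,d_3,d_4)\quad\iff\quad(a,b)=1.
\]
\end{proposition}

\begin{proof}
Let $Y_i$ be an elliptic curve over $\Qbar$ with CM field $\Q(\sqrt{-d_i})$. Let $H$ assert that there exist simple abelian surfaces $Z_1,Z_2$ over $k$ with endomorphism rings of rank $4$, and points $s_1,s_2,s_3\in S(k)$, such that
\begin{equation}
\label{eq:H}
Y_1,\,Y_2,\,Z_1\mid\calK_{s_1},\qquad
Y_3,\,Y_4,\,Z_2\mid\calK_{s_2},\qquad
Z_1,\,Z_2\mid\calK_{s_3}.
\end{equation}
Every abelian surface is isogenous to a principally polarized one. So we may let $Z_1$ and $Z_2$ range over the universal family of principally polarized surfaces with level $3$ structure. A surface is simple if and only if it receives no nonzero homomorphism from an elliptic curve. Thus $H$ is definable by Proposition~\ref{prop:ranks}.

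Suppose that $H$ holds. We work over $\C$, and choose $h_i$ with $\calK_{s_i}$ isogenous to $A_{h_i}$. By Lemma~\ref{le:factor}, the field $F_{h_1}$ contains the quartic CM field $\Q(\sqrt{-d_1},\sqrt{-d_2})$. So $Z_1$ has CM, by Lemma~\ref{le:noQM}. Its reflex field $F_1$ is a primitive quartic CM field, and $F_1\subseteq F_{h_1}$ by Lemma~\ref{le:factor}. The field $F_1(\sqrt{-d_1})$ has degree $8$, so it equals $F_{h_1}$ by~\eqref{eq:bound}. Since it contains $\sqrt a$, either $\sqrt a$ or $\sqrt{-d_1a}$ lies in $F_1$. As $F_1$ is primitive, $\sqrt a\in F_1$.

In the same way, $Z_2$ has CM, and its reflex field $F_2$ is primitive and contains $\sqrt b$. The distinct quartic fields $F_1$ and $F_2$ both lie in $F_{h_3}$. By~\eqref{eq:bound}, this is a CM field of degree $8$. Lemma~\ref{le:dihedral} gives $(a,b)=1$.

Conversely, suppose that $(a,b)=1$. Take $F_1$ and $F_2$ as in Lemma~\ref{le:dihedral}, and let $Z_1,Z_2$ be simple CM surfaces over $\Qbar$ with these reflex fields. Apply Lemma~\ref{le:realize} to the three CM fields
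\[
F_1(\sqrt{-d_1}),\qquad F_2(\sqrt{-d_3}),\qquad F_1F_2,
\]
each of degree $8$. The resulting Kuga--Satake varieties have CM, so they occur over points $s_1,s_2,s_3\in S(\Qbar)\subseteq S(k)$. The first field contains $\sqrt{-d_2}$ and the second contains $\sqrt{-d_4}$. So~\eqref{eq:H} holds by Lemma~\ref{le:factor}.
\end{proof}

\section{Using Genus Theory}
\label{S:genus}

In this section, ``definable'' refers to the structure $(K,+,\cdot,R)$ of Theorem~\ref{thm:main}.

\subsection{A definable set of primes}

The following lemma is classical; compare~\cite{shiodamitani}.

\begin{lemma}
\label{le:squares}
A singular modulus $j$ has odd degree if and only if there is no $j'\ne j$ with $E_j\times E_j\simeq E_{j'}\times E_{j'}$.
\end{lemma}

\begin{proof}
We work over $\C$. Let $\OO=\End E_j$, with fraction field $F$, and write $E_j=\C/\fa$ for an invertible $\OO$-ideal $\fa$. The degree of $j$ is $\#\Pic\OO$ \cite[\S11]{cox}.

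If $E_j\times E_j\simeq E_{j'}\times E_{j'}$, then $E_{j'}$ is isogenous to $E_j$, so $E_{j'}=\C/\fb$ for a lattice $\fb\subset F$. Isomorphisms between the two surfaces are the same as $F$-linear maps carrying $\fa\oplus\fa$ onto $\fb\oplus\fb$. If one exists, then $\fb$ has multiplier ring $\OO$, so it is an invertible fractional $\OO$-ideal. Projective $\OO$-modules of rank $2$ are classified by their determinants. So for such $\fb$ the surfaces are isomorphic if and only if $[\fa]^2=[\fb]^2$ in $\Pic\OO$. There is a solution $[\fb]\ne[\fa]$ if and only if $\#\Pic\OO$ is even.
\end{proof}

Let $\calP\subset\calD$ be the set of primes congruent to $19$ modulo $24$. For $p,q\in\calP$, write $q\to p$ if $q$ is a square modulo $p$. In particular, $p\to p$.

\begin{lemma}
\label{le:primes}
The set $\calP$ and the relation $\to$ are definable.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:squares}, the set of singular moduli of odd degree is definable for either choice of $R$. By genus theory \cite[Proposition~3.11]{cox}, an imaginary quadratic order has odd class number if and only if its discriminant is $-4$, $-8$, $-16$, $-p^e$ or $-4p^e$, with $p\equiv3\pmod4$ prime and $e$ odd. So the singular moduli of odd degree represent exactly $1$, $2$ and the primes $p\equiv3\pmod4$.

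Let $p>3$ be such a prime. By quadratic reciprocity,
\[
(p,6)_3=\left(\frac p3\right),\qquad (p,6)_p=-\left(\frac2p\right)\left(\frac p3\right).
\]
The symbol is trivial at every other place except possibly $2$, where it is determined by the product formula. So $(p,6)=1$ if and only if $p\equiv1\pmod3$ and $p\equiv3\pmod8$. Thus the condition $H(1,p,2,3)$ cuts out $\calP$.

For distinct $p,q\in\calP$ we have
\[
(q,2p)_p=\left(\frac qp\right),\qquad
(q,2p)_q=\left(\frac2q\right)\left(\frac pq\right)=\left(\frac qp\right),
\]
and hence $(q,2p)_2=1$ by the product formula. Also $(p,2p)_p=\left(\frac{-2}p\right)=1$, so $(p,2p)=1$. Therefore, for all $p,q\in\calP$, we have $q\to p$ if and only if $H(1,q,2,p)$.
\end{proof}

\subsection{Finite sets of primes}

We now use Dirichlet's theorem to choose auxiliary primes with prescribed Hilbert symbols. This device goes back to J.~Robinson's definition of the integers in $\Q$~\cite{robinson}.

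Call $b\in\calD$ {\em admissible} if $b\ne1$, $b\notin\calP$, and $(q,b)=1$ for some $q\in\calP$. For admissible $b$, put
\[
\calP_b=\{\,p\in\calP:\text{ $q\to p$ for all $q\in\calP$ with $(q,b)=1$}\,\}.
\]
For $q\in\calP$ and $b\notin\calP\cup\{1\}$, the condition $(q,b)=1$ is $H(1,q,1,b)$. So admissibility and the relation $p\in\calP_b$ are definable.

\begin{lemma}
\label{le:finite}
The sets $\calP_b$, for admissible $b$, are exactly the finite subsets of $\calP$.
\end{lemma}

\begin{proof}
All elements of $\calP$ are congruent modulo $8$, so the symbol $(q,b)_2$ is independent of $q\in\calP$. Suppose that this symbol is $1$. Then $(q,b)=1$ for every $q\in\calP$ that is congruent to $1$ modulo each odd prime factor of $b$. Indeed, the local symbols are trivial away from $q$, and hence also at $q$. These congruences are compatible with $q\equiv19\pmod{24}$, so such primes $q$ exist.

Let $b$ be admissible, and let $p\in\calP$ be a prime not dividing $b$. By Dirichlet's theorem, we can choose $q$ as above that is also a nonsquare modulo $p$. Then $p\notin\calP_b$. So $\calP_b$ consists of divisors of $b$, and is finite. In particular, $\calP_6=\emptyset$.

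Now let $A\subset\calP$ be finite and nonempty, and let $b$ be the squarefree part of $\prod_{p\in A}2p$. Then $b\notin\calP\cup\{1\}$. By the proof of Lemma~\ref{le:primes}, we have $(q,b)_2=1$ for $q\in\calP$. So $b$ is admissible and $\calP_b\subseteq A$. If $p\in A$ and $(q,b)=1$, then either $q=p$ or $\left(\frac qp\right)=(q,b)_p=1$. Hence $\calP_b=A$.
\end{proof}

\subsection{A model of $\N$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{le:finite}, we may quantify over finite subsets of $\calP$. Dirichlet's theorem gives the following property:
\begin{itemize}
\item[($*$)] if $A'\subseteq A$ are finite subsets of $\calP$, then there exists $q\in\calP$ with $\{p\in A:q\to p\}=A'$.
\end{itemize}

Let $A$ and $B$ be disjoint finite subsets of $\calP$. A finite set $W\subset\calP$ determines the relation
\[
\{\,(p,p')\in A\times B:\text{ there exists $q\in W$ with $q\to p$ and $q\to p'$}\,\}.
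\]
By ($*$) applied to the subsets $\{p,p'\}$ of $A\cup B$, every subset of $A\times B$ arises in this way. For arbitrary finite $A$ and $B$, we have $\#A=\#B$ if and only if there is a bijection between the disjoint sets $A-B$ and $B-A$. So equality of cardinality is definable. We identify the set of its equivalence classes with $\N$.

Addition is given by disjoint union. We have $mn=r$ if and only if there exist finite sets $A,B,W\subset\calP$ of cardinalities $m,n,r$, with $A\cap B=\emptyset$, such that
\begin{enumerate}
\item for each $q\in W$, there is exactly one pair $(p,p')\in A\times B$ with $q\to p$ and $q\to p'$, and
\item each pair in $A\times B$ arises from exactly one $q\in W$.
\end{enumerate}
Indeed, these conditions give a bijection from $W$ to $A\times B$, and a suitable $W$ exists by ($*$). Thus $(K,+,\cdot,R)$ interprets $(\N,+,\cdot)$.

It remains to remove the parameters from the undecidability statement. For a sentence $\theta$ of arithmetic, let $\theta^*$ be the sentence saying that for all values of the parameters, if the formulas above interpret a model of Robinson's finitely axiomatized arithmetic, then $\theta$ holds in that model. The map $\theta\mapsto\theta^*$ is computable. The set of $\theta$ for which $\theta^*$ holds in $(K,+,\cdot,R)$ is a deductively closed extension of Robinson's arithmetic. It is consistent because all its members are true in $\N$. Every such extension is undecidable~\cite{tmr}. Hence the theory of $(K,+,\cdot,R)$ is undecidable.
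\end{proof}

If $R$ is definable in the field $K$, then the same interpretation, and the last paragraph of the proof, apply to the pure field. This proves the corollary stated in the introduction.

\end{document}
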